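\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dee}{[\mathrm{D}]^{ee}}
\newcommand{\Dnn}{[\mathrm{D}]^{nn}}
\newcommand{\dg}{[\mathrm{deg}]}

\title{All algebraically degenerate\\ para-Hermite Einstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}.
We find all 4-dimensional complex and neutral Einstein metrics for which one Weyl spinor is of type [D] with nonconstant eigenvalue and the other has a multiple Penrose spinor (a real one in the neutral case). The cosmological constant is arbitrary. Locally the metrics form seven families, given in closed form in terms of arbitrary functions of one variable. The generic family is twisting and contains four essential functions. Together with the known para-K\"ahler case, this completes the integration of the Einstein equations for algebraically degenerate para-Hermite spaces. It also gives the general metric of type $\Dee\otimes\Dee$.

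\section{Introduction}

\subsection{Background}

A para-Hermite Einstein (pHE) space is a 4-dimensional Einstein space with two complementary congruences of null strings of the same duality. We take them to be anti-self-dual (ASD) and assume that the ASD Weyl spinor is nonzero. It is then of type [D]. Either both congruences are nonexpanding (type $\Dnn$, the para-K\"ahler case) or both are expanding (type $\Dee$) \cite{PFC}. The space is \textsl{algebraically degenerate} if its self-dual (SD) Weyl spinor has a multiple Penrose spinor. By the Goldberg--Sachs theorem \cite{PH}, this means that there is a third congruence of null strings, which is SD.

In \cite{I} Chudecki proposed to classify the algebraically degenerate para-K\"ahler Einstein spaces and to integrate their field equations. He later extended this programme to pHE spaces. The present state is as follows.
\begin{itemize}
\item The para-K\"ahler types $\dg\otimes\Dnn$ are solved in \cite{I,II}. Bor, Makhmali and Nurowski \cite{BMN} had earlier found the general solution with SD type [D], and examples of the other types.
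\item The Walker types $\dg^{n}\otimes\Dee$ are solved in \cite{W}. The generic solution there is written in terms of a solution of an Abel equation.
\item For the remaining types $\dg^{e}\otimes\Dee$, the subclass in which the intersections of SD and ASD null strings do not twist is solved in \cite{NT}, again up to an Abel equation. Some particular pHE metrics are given in \cite{Ex}. The general twisting case has remained open.
\end{itemize}
The open case includes the general metric of type $\Dee\otimes\Dee$, which is listed as unknown in \cite{I}. Its Lorentzian counterpart is classical \cite{Kin,PD,DKM}, and its Riemannian counterpart is due to Apostolov, Calderbank and Gauduchon \cite{ACG}.

\subsection{Summary of main results}

Put $\lambda=\Lambda/6$. We shall meet the metrics
\begin{align}
\tfrac12x^2ds^2={}&dq\,dy-dp\,dx+\lambda\,dp^2+\mu x(x\,dp-y\,dq)^2+2\,dq\,(U_y\,dp+U_x\,dq)\nonumber\\
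&-x\,(U_{yy}\,dp^2+2U_{xy}\,dp\,dq+U_{xx}\,dq^2),\label{me}\\
\tfrac12ds^2={}&dq\,dy-dp\,dx+2\lambda(x\,dp-y\,dq)^2-2(Fy+Gx)\,dp\,dq\nonumber\\
&-(U_{yy}\,dp^2+2U_{xy}\,dp\,dq+U_{xx}\,dq^2).\label{mn}
\end{align}
Below, $c\ne0$ is a constant, $\eps=\pm1$, and a prime denotes the derivative of a function of one variable.

For the first family, choose two polynomials
\[
\rho=\rho_2y^2+2\rho_1y+\rho_0,\qquad S=S_2y^2+2S_1y+S_0,\qquad \delta:=\rho_0\rho_2-\rho_1^2\ne0,
\]
whose coefficients are arbitrary functions of $p$. Define
\[
T=T_2y^2+2T_1y+T_0:=2(\rho_yS-\rho S_y)-\rho_p .
\]
The family is \eqref{me} with $\mu=T_2$ and
\begin{equation}
U=\frac{c}{\delta^2}(\rho-2\delta x^2)^{3/2}+\tfrac13S_2y^3+S_1y^2+S_0y+\lambda x\rho+x^2\big(T_1y+\tfrac12T_0\big).\tag{E1}
\end{equation}
The next two are \eqref{me} with arbitrary functions $\alpha(p)$, $\beta(p)$ and
\begin{align}
U&=\frac{c(x^2-\eps)^2}{y}+\alpha y(x^2+\eps)+\beta y^3+\tfrac12\eps y^2(\lambda x+\mu),&&\mu(p)\text{ arbitrary},\tag{E2}\\
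U&=c(x^2-\eps y^2)^2+\alpha(x^2-\eps y^2)+\beta y+\tfrac12\eps\lambda x,&&\mu=-8\eps c.\tag{E3}
\end{align}
Two more are \eqref{me} with arbitrary functions $\alpha(q)$, $\beta(q)$, $k(q)$ and
\begin{align}
U&=c(1+2xy)^{3/2}-\tfrac16\lambda y^3+\alpha xy^2+\beta x(1+xy)+\mu xy,&&\mu(q)\text{ arbitrary},\tag{E4}\\
U&=y^2\Big(\frac{cx^2}{1+kx}+\alpha x-\tfrac12\lambda k\Big)-\tfrac12k'x^2y,&&\mu=-2(c+k\alpha).\tag{E5}
\end{align}
The last two are \eqref{mn} with arbitrary functions $F(q)$, $\beta(q)$ and
\begin{align}
U&=c(x^2+2y)^{3/2}-\tfrac16\lambda y^3-\tfrac14Fxy^2\nonumber\\
&\qquad-\tfrac14Gy(y+2x^2)+\beta x(x^2+3y),&&G(q)\text{ arbitrary},\tag{W1}\\
U&=\frac{cy^2}{x}-\tfrac14Fxy^2,&&G=0.\tag{W2}
\end{align}

\begin{theorem}\label{main}
Near every point of an open dense subset, a complex (neutral) Einstein space of type $\dg\otimes\Dee$ is isometric to one of the metrics {\rm(E1)--(E5), (W1), (W2)}. Conversely, for every choice of the arbitrary functions these metrics are Einstein, with cosmological constant $\Lambda$, and of type $\dg\otimes\Dee$.
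\end{theorem}

\begin{theorem}\label{DD}
Locally, on an open dense subset, the complex (neutral) Einstein spaces of type $\Dee\otimes\Dee$ are exactly the metrics {\rm(E1)--(E5)} in which all the arbitrary functions are constant and $\mu\ne0$.
\end{theorem}

The families (E1), (E2), (E4), and (E5) with $k\ne0$, solve the open twisting case. The others recover the spaces of \cite{W,NT}, in coordinates in which no Abel equation occurs.

In \cite{W,NT} the hyperheavenly coordinates are adapted to one of the two congruences of the para-Hermite structure. We adapt them to the third congruence, as was done for para-K\"ahler spaces in \cite{I,II}. The ASD null strings then cut each SD null string along the tangents of a conic, possibly degenerate. This conic determines the key function up to a cubic polynomial. The Killing vector of Hughston and Sommers \cite{HS} restricts the position of the conic, and what remains of the field equation can be solved algebraically.

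Several ingredients have precedents. Key functions of two-sided degenerate spaces were studied in \cite{FP2,PT}, and the Pleba\'nski--Demia\'nski metric was put in hyperheavenly form in \cite{GP}. Our conic is an analogue of the twistor quadric of a Killing spinor in flat space \cite{PR2}. Such quadrics are used in \cite{AAS} to construct half-flat metrics of type [D].

Section \ref{prel} collects the formulas for hyperheavenly spaces, and Section \ref{conic} introduces the conic. Theorem \ref{main} is proved in Sections \ref{exp} and \ref{nonexp}. Section \ref{types} treats the Petrov--Penrose types and the optical properties, and proves Theorem \ref{DD}.

\subsection{Conventions}

The spinor conventions and the symbols for types are those of \cite{I}. The symbol $\dg$ includes the type [O]. All arguments are local. We work on the open dense set where each function used in a case distinction is either nonzero or zero on a neighbourhood.

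In the complex case everything is holomorphic, and one may take $\eps=1$. In the neutral case everything is real and smooth, and $\dg$ means that there is a real multiple SD Penrose spinor. On the ASD side we allow both real types $[\mathrm D_r]$ and $[\mathrm D_c]$, and $\Dee$ means that the eigenvalue is not constant. If a radicand in $U$ is negative, $c$ is taken imaginary, so that $U$ is real.

\section{Preliminaries}\label{prel}

\subsection{Walker metrics}

Consider the metric
\begin{equation}\label{walker}
\tfrac12d\hat s^2=dq\,dy-dp\,dx+\cA\,dp^2-2\cQ\,dp\,dq+\cB\,dq^2 .
\end{equation}
The coordinates $q^{\dot A}=(q,p)$ label SD null strings, and $p^{\dot A}=(x,y)$ are coordinates on them. Put $\Delta=\cA\cB-\cQ^2$ and
\begin{align*}
\eth^1&=\partial_p+\cA\partial_x+\cQ\partial_y,&\eth^2&=-\partial_q+\cQ\partial_x+\cB\partial_y,\\
D^1&=\cA_x+\cQ_y,&D^2&=\cQ_x+\cB_y,\\
R^1&=\cA_q+\cQ_p-\Delta_y+\cA D^2-\cQ D^1,&R^2&=\cQ_q+\cB_p+\Delta_x+\cQ D^2-\cB D^1 .
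\end{align*}
We use the following facts from \cite[Section 2.6]{I}. In the Pleba\'nski tetrad the spin connection vanishes along the null strings. The SD conformal curvature is given by $C^{(5)}=C^{(4)}=0$ and
\begin{equation}\label{Cw}
\begin{gathered}
C^{(3)}=\tfrac16\hat R=-\tfrac13(D^1_x+D^2_y),\qquad C^{(2)}=-(R^1_x+R^2_y),\\
\tfrac12C^{(1)}=\eth^2R^1-\eth^1R^2+D^1R^2-D^2R^1 .
\end{gathered}
\end{equation}
The traceless Ricci tensor vanishes if and only if both $(D^1,D^2)$ and $(R^1,R^2)$ have the form $(fx+f_1,fy+f_2)$, with coefficients depending on $(q,p)$. For a constant $v=(v^1,v^2)$ put $\partial_v=v^1\partial_x+v^2\partial_y$. The ASD Weyl spinor, contracted four times with $v$, is
\begin{equation}\label{Cdot}
\dot C(v)=-\partial_v^2\big(\cB(v^1)^2-2\cQ v^1v^2+\cA(v^2)^2\big).
\end{equation}

\subsection{Hyperheavenly coordinates}

An Einstein metric with a SD congruence of null strings can be written as
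\begin{equation}\label{conf}
ds^2=\phi^{-2}d\hat s^2,
\end{equation}
with $\phi=x$ if the congruence is expanding and $\phi=1$ if it is not \cite{PRo,FP1,GPR}. See \cite{LM} for the smooth neutral setting. We call such coordinates \textsl{hyperheavenly}.

Compare two such systems for the same congruence. Then $\tilde q,\tilde p$ depend only on $(q,p)$. Contraction of the metric with vectors tangent to a null string gives, along that string,
\[
(\tilde\phi/\phi)^2dy=\tilde q_q\,d\tilde y-\tilde p_q\,d\tilde x,\qquad
(\tilde\phi/\phi)^2dx=\tilde p_p\,d\tilde x-\tilde q_p\,d\tilde y .
\]
The right-hand sides are closed, so $\tilde\phi/\phi$ is constant on the string. For $\phi=1$ the freedom therefore consists of an arbitrary change of $(q,p)$, the linear change of $(x,y)$ just displayed, and a translation of $(x,y)$ depending on $(q,p)$. For $\phi=x$ it is
\begin{equation}\label{gauge}
\tilde q=\tilde q(q),\quad \tilde p=\tilde p(q,p),\quad \tilde x=\tilde p_p\,x,\quad
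\tilde y=\frac{\tilde p_p}{\tilde q_q}(\tilde p_p\,y+\tilde p_q\,x)+\sigma(q,p).
\end{equation}

\subsection{Expanding hyperheavenly spaces}

We recall the theorem of Pleba\'nski and Robinson, in its version with cosmological constant \cite{PRo,GPR,Hom}. For $\phi=x$, the metric \eqref{conf} is Einstein with $R=-4\Lambda$ if and only if
\[
\cA=-xW_{yy}+2\mu x^3+\lambda,\qquad \cQ=xW_{xy}-W_y,\qquad \cB=-xW_{xx}+2W_x,
\]
where $W$ satisfies
\begin{multline*}
W_{xx}W_{yy}-W_{xy}^2+\frac2x(W_yW_{xy}-W_xW_{yy})+\frac1x(W_{qy}-W_{px}-\lambda W_{xx})\\
-2\mu(x^2W_{xx}-3xW_x+3W)+y(\mu_py-\mu_qx)=\varkappa x+\nu y+\gamma
\end{multline*}
for some functions $\mu,\varkappa,\nu,\gamma$ of $(q,p)$. (We have rescaled the usual structural functions by constants.)

Put $U=W-\frac12\mu x^2y^2$. The metric becomes \eqref{me}. Extend $U$ to a homogeneous function of degree 3 in $(x,y,s)$, the original function being its value at $s=1$. Write $\{f,g\}=f_yg_s-f_sg_y$ and $\cE=x\partial_x+y\partial_y$. Euler's identity gives, at $s=1$,
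\[
\{U_x,U_y\}=x(U_{xx}U_{yy}-U_{xy}^2)+2(U_yU_{xy}-U_xU_{yy}),\qquad U_{ss}=(\cE-2)(\cE-3)U .
\]
The field equation, multiplied by $x$, now reads
\begin{equation}\label{HH}
\cF(U):=\{U_x,U_y\}+U_{qy}-U_{px}-\mu xU_{ss}-\lambda sU_{xx}-\lambda\mu y^2=x(\varkappa x+\nu y+\gamma s).
\end{equation}
Thus the Einstein equations say that \textsl{$\cF(U)$ is a quadratic polynomial divisible by $x$}. The metric determines $\mu$, and it determines $U$ up to multiples of $x^3$ and $s^3$.

For $U=V+P$ we have $\cF(U)=\cF(P)+\{V_x,V_y\}+\cL V$, where
\begin{equation}\label{L}
\cL V=V_{xy}P_{ys}+V_{ys}P_{xy}-V_{xs}P_{yy}-V_{yy}P_{xs}+V_{qy}-V_{px}-\mu xV_{ss}-\lambda sV_{xx}.
\end{equation}

\subsection{Nonexpanding hyperheavenly spaces}

We need the equation of \cite{FP1} in a slightly different normalization, so we derive it. Let $\phi=1$. The conditions on $D^1,D^2$, including $\hat R=-4\Lambda$, say that $D^1=6\lambda x+F$ and $D^2=6\lambda y+G$, with $F,G$ functions of $(q,p)$. With $w=Fy+Gx$, their general solution is
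\[
\cA=-U_{yy}+2\lambda x^2,\qquad \cQ=U_{xy}+2\lambda xy+w,\qquad \cB=-U_{xx}+2\lambda y^2 .
\]
This is the metric \eqref{mn}. Substitution gives
\[
(R^1,R^2)=(-\partial_y\cF_0,\partial_x\cF_0)+\tfrac12(F_q+G_p)(x,y),
\]
where
\begin{multline}\label{HH0}
\cF_0(U)=U_{xx}U_{yy}-U_{xy}^2+U_{qy}-U_{px}-2\lambda(\cE-1)(\cE-3)U\\
+FU_x+GU_y-2wU_{xy}-\tfrac12w^2+\tfrac12(xw_q-yw_p).
\end{multline}
Hence the metric is Einstein if and only if \textsl{$\cF_0(U)$ is affine in $(x,y)$}. The function $U$ is determined up to affine terms.

In both the expanding and the nonexpanding case, \eqref{Cdot} gives
\begin{equation}\label{CU}
\dot C(v)=\phi\,\partial_v^4U .
\end{equation}

\section{The conic on a null string}\label{conic}

Throughout this section the space is Einstein and of type $\dg\otimes\Dee$.

\subsection{The Killing spinor}

We use the results of Walker and Penrose \cite{WP} and of Hughston and Sommers \cite{HS}; see also \cite{PR2}. Their proofs involve no reality conditions. If the ASD Weyl spinor of an Einstein space is of type [D], there is a symmetric spinor $\chi$ with $\det\chi:=\frac12\chi_{\dot A\dot B}\chi^{\dot A\dot B}\ne0$ such that
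\begin{equation}\label{KS}
\nabla_A{}^{(\dot A}\chi^{\dot B\dot C)}=0,\qquad
C_{\dot A\dot B\dot C\dot D}=\kappa\,(\det\chi)^{-5/2}\chi_{(\dot A\dot B}\chi_{\dot C\dot D)}
\end{equation}
for a constant $\kappa\ne0$. Moreover, $K^{A\dot A}=\nabla^A{}_{\dot B}\chi^{\dot A\dot B}$ is a Killing vector. In the neutral case $\chi$ can be taken real.

The eigenvalue of the ASD Weyl spinor is proportional to $(\det\chi)^{-3/2}$. By \eqref{KS}, $\nabla\chi$ is determined linearly by $K$, and the gradient of $\det\chi$ is a nonzero multiple of $\chi_{\dot A\dot B}K_A{}^{\dot B}$. So the following conditions are equivalent: $K=0$, the eigenvalue is constant, the type is $\Dnn$. In our case $K\ne0$.

Regard a null string as part of the projective plane with coordinates $(x:y:s)$. The line through $(x,y)$ with direction $v$ has the coordinates
\[
L=(L_x,L_y,L_s)=(v^2,\,-v^1,\,yv^1-xv^2).
\]
For a symmetric $3\times3$ matrix $H$ put
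\[
H(L)=H^{ij}L_iL_j,\qquad J=(\operatorname{adj}H)_{ij}X^iX^j,\qquad X=(x,y,s).
\]
If $H$ has rank 3, the lines with $H(L)=0$ are the tangents of the conic $J=0$. If $H$ has rank 2, they form two pencils with distinct \textsl{vertices}, which may be complex conjugate in the neutral case. Then $J$ is proportional to $\ell^2$, where $\ell=0$ is the line joining the vertices.

\begin{lemma}\label{key}
In any hyperheavenly coordinates there is a matrix $H(q,p)$ of rank 2 or 3 such that
\begin{equation}\label{d4}
\partial_v^4U=\kappa\,H(L)^2J^{-5/2}.
\end{equation}
Consequently $U=V+P$, where $P$ is a polynomial of degree at most 3 in $(x,y)$ and
\[
V=\frac{\kappa\,J^{3/2}}{9(\det H)^2}\quad\text{in rank 3},\qquad
V=f(q,p)\,\frac{\ell_1^2\ell_2^2}{\ell}\quad\text{in rank 2}.
\]
Here $\ell_i=0$ is any line through the $i$-th vertex other than $\ell=0$.
\end{lemma}

\begin{proof}
The first equation in \eqref{KS} is conformally invariant when $\chi^{\dot A\dot B}$ is kept fixed. Let $\hat\chi_{\dot A\dot B}$ be obtained by lowering indices in the metric $d\hat s^2$. The spin connection of $d\hat s^2$ vanishes along the strings, so $\partial_v(\hat\chi_{\dot A\dot B}v^{\dot A}v^{\dot B})=0$. This is the equation for Killing tensors of the flat plane. Its solutions are the quadratic forms $H(L)$. Explicitly, identifying $\dot1,\dot2$ with $x,y$,
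\begin{equation}\label{chi}
\chi^{\dot A\dot B}=H^{\dot A\dot B}-2p^{(\dot A}H^{\dot B)s}+H^{ss}p^{\dot A}p^{\dot B}.
\end{equation}
The determinant of this $2\times2$ matrix is $J$. It is nonzero, so $H$ has rank at least 2. We have $\chi_{\dot A\dot B}=\phi^{-2}\hat\chi_{\dot A\dot B}$ and $\det\chi=\phi^{-2}J$, while $C_{\dot A\dot B\dot C\dot D}$ is conformally invariant. Hence \eqref{CU} and \eqref{KS} give \eqref{d4}.

Restrict $J$ to a line, $J=j_2t^2+2j_1t+j_0$. Then
\[
j_0j_2-j_1^2=\det H\cdot H(L),\qquad \partial_t^4J^{3/2}=9(j_0j_2-j_1^2)^2J^{-5/2}.
\]
So $V$ solves \eqref{d4} in rank 3. In rank 2, division by $\ell$ along a line gives
\begin{equation}\label{rk2}
\partial_v^4\frac{\ell_1^2\ell_2^2}{\ell}=\frac{24}{\ell^5}(\ell_1\partial_v\ell-\ell\,\partial_v\ell_1)^2(\ell_2\partial_v\ell-\ell\,\partial_v\ell_2)^2 .
\end{equation}
The two brackets are the linear factors of $H(L)$, up to scale. So $V$ solves \eqref{d4} for a suitable $f$. In both cases all fourth derivatives of $U-V$ in $(x,y)$ vanish.
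\end{proof}

The lines $H(L)=0$ follow the principal directions of the ASD Weyl spinor. The conic and the vertices therefore do not depend on the coordinates.

\subsection{The Killing vector}

\begin{lemma}\label{cases}
There are a SD congruence, hyperheavenly coordinates for it and a constant $a\ne0$ such that one of the following holds:
\begin{align*}
\mathrm{(a)}&\quad\phi=x,\quad K=\partial_q,\quad (H^{xx},H^{xy},H^{xs})=(a,0,0);\\
\mathrm{(b)}&\quad\phi=x,\quad K=\partial_p,\quad (H^{xx},H^{xy},H^{xs})=(0,a,0);\\
\mathrm{(c)}&\quad\phi=1,\quad K=\partial_p,\quad (H^{sx},H^{sy},H^{ss})=(0,a,0).
\end{align*}
If $C_{ABCD}\ne0$, any SD congruence can be used.
\end{lemma}

\begin{proof}
We first find a congruence invariant under $K$. If $C_{ABCD}\ne0$, every SD congruence is generated by a Penrose spinor and is therefore invariant. If $C_{ABCD}=0$, every SD null plane is tangent to a null string. Choose a surface swept out by the flow of $K$, and along it an invariant field of SD null planes transversal to it. The null strings tangent to these planes form an invariant congruence.

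The flow of $K$ maps hyperheavenly coordinates to hyperheavenly coordinates. In particular, $K$ projects to a vector field on the $(q,p)$-plane. By the conformal transformation law of the spin connection, the $\partial/\partial q^{\dot A}$-component of $K$ is a fixed nonzero multiple of
\[
\phi\,\frac{\partial\chi^{\dot A\dot B}}{\partial p^{\dot B}}-3\chi^{\dot A\dot B}\frac{\partial\phi}{\partial p^{\dot B}}
=-3\big(H^{\dot Ai}-p^{\dot A}H^{si}\big).
\]
Here we used \eqref{chi}, with $i=x$ for $\phi=x$ and $i=s$ for $\phi=1$. This expression must be constant on the strings. Hence $H^{si}=0$, and the projection of $K$ is a constant multiple of $H^{xi}\partial_q+H^{yi}\partial_p$.

Suppose that the projection vanishes. If $\phi=x$, then \eqref{gauge} gives $K=e(q,p)\partial_y$. The matrix $H$ has rank 2 and both vertices lie on the line $x=0$. The flow of $K$ must fix them. But it fixes only the point $(0:1:0)$ of that line, a contradiction. If $\phi=1$, then $\chi^{\dot A\dot B}$ and $J$ are constant on the strings. By \eqref{d4} the quartic part of $U$ is $fN^2$, where $N=\hat\chi_{\dot A\dot B}p^{\dot A}p^{\dot B}$ and $f=\kappa J^{-5/2}/24$. The quartic part of $\cF_0(U)$ is $6f(8fJ-\lambda)N^2$. It must vanish, so $J$ is constant and $K=0$, again a contradiction.

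Thus the projection is nonzero. For $\phi=x$ its $\partial_q$-component depends only on $q$, by \eqref{gauge}. We can therefore bring the projection to $\partial_q$ if this component is nonzero, and to $\partial_p$ otherwise. For $\phi=1$ we can always bring it to $\partial_p$. The remaining part of $K$ is a translation of the strings (in the $y$-direction if $\phi=x$), and a translation of the coordinates removes it.
\end{proof}

In these coordinates $H$, $U$, $P$, $\mu$, $F$, $G$ can be taken independent of the coordinate along $K$. The remaining freedom includes
\begin{align}
&\tilde x=f(p)\,x,\quad \tilde y=f(p)^2y+\sigma(p)&&\text{in case (a)},\label{ga}\\
&\tilde x=x,\quad \tilde y=f(q)\,y+g(q)\,x+\sigma(q)&&\text{in cases (b), (c)},\label{gb}
\end{align}
with arbitrary $f\ne0$, $g$, $\sigma$ and the corresponding changes of $(q,p)$. In case (c) we may also add a function of $q$ to $x$. In cases (a) and (b) we omit the terms $x^3$, $s^3$ and write
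\begin{equation}\label{P}
P=a_1y^3+a_2xy^2+a_3y^2s+a_4x^2y+a_5xys+a_6ys^2+a_7x^2s+a_8xs^2 .
\end{equation}

\section{Spaces of the types $\dg^{e}\otimes\Dee$}\label{exp}

\subsection{Killing vector $\partial_q$: nondegenerate conic}

\begin{theorem}\label{thE1}
In case {\rm(a)} with $H$ of rank 3, the solutions of \eqref{HH} are exactly the functions {\rm(E1)}. For them
\begin{equation}\label{strE1}
\begin{gathered}
\varkappa=2\lambda\delta',\qquad \nu=2(\rho_2'S_0-2\rho_1'S_1+\rho_0'S_2)-2T_1',\\
\gamma=4T_1S_0-2T_0S_1-T_0'-4\lambda^2\delta+18c^2\delta^{-2}.
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
For quadratic forms $m=m_2y^2+2m_1ys+m_0s^2$ and $n=n_2y^2+2n_1ys+n_0s^2$ put $\langle m,n\rangle=m_2n_0-2m_1n_1+m_0n_2$. The following identities are checked by expansion:
\begin{equation}\label{id}
\begin{gathered}
\{m,n_y\}=\tfrac12\{m,n\}_y-2\langle m,n\rangle s,\qquad \langle\{m,n\},m\rangle=0,\\
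m(n_s,-n_y)=4\langle m,n\rangle n-2\langle n,n\rangle m .
\end{gathered}
\end{equation}

Define $\rho=-(H^{ss}y^2-2H^{ys}ys+H^{yy}s^2)/(2a)$ and $\delta=\frac12\langle\rho,\rho\rangle$. Then $\det H=4a^3\delta$ and $J=-2a^2N$, where $N=\rho-2\delta x^2$. By Lemma \ref{key}, $V=c\,\delta^{-2}N^{3/2}$ with $c$ constant. From \eqref{id},
\begin{equation}\label{VV}
\{V_x,V_y\}=18c^2\delta^{-2}xs .
\end{equation}
The term $\cL V$ is $N^{-1/2}$ times a polynomial, and $N^{1/2}$ is not rational. So \eqref{HH} splits into two conditions: $\cL V=0$, and $\cF(P)$ is divisible by $x$.

Write $P=P_0+xP_1+x^2P_2$, where $P_j$ is a form of degree $3-j$ in $(y,s)$. Put $S=\partial_yP_0$ and $T=\mu y^2+2sP_2$. Up to the factor $\frac32c\,\delta^{-2}N^{-1/2}$, the expression $\cL V$ equals
\begin{multline}\label{LV}
-2\delta x\{\rho,P_y\}+N\{P_x,\rho_y\}+\tfrac12\rho_y\{P_x,\rho\}+x(2\delta\rho_p-4\delta'\rho+4\delta\delta'x^2)\\
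-\mu x\big(2\rho_0N+\tfrac12\rho_s^2\big)+4\lambda\delta s(\rho-4\delta x^2).
\end{multline}
Put $n=P_1-\lambda\rho$. By \eqref{id}, the coefficients of the powers of $x$ in \eqref{LV} are
\begin{align*}
x^0:&\quad \tfrac12(\rho\{n,\rho\})_y-2\langle n,\rho\rangle s\rho,\\
x^1:&\quad 2\delta\big(T-\{\rho,S\}+\rho_p\big)-4\big(\langle T,\rho\rangle+\delta'\big)\rho,\\
x^2:&\quad 8\delta\langle n,\rho\rangle s,\\
x^3:&\quad 4\delta\big(\langle T,\rho\rangle+\delta'\big).
\end{align*}
If the even coefficients vanish, then $\langle n,\rho\rangle=0$ and $\rho\{n,\rho\}$ is a multiple of $s^4$. The form $\rho$ has distinct roots, so $\{n,\rho\}=0$. Thus $n$ is proportional to $\rho$, and $\langle n,\rho\rangle=0$ gives $n=0$. If the odd coefficients vanish, then $T=\{\rho,S\}-\rho_p$. Conversely, this relation implies $\langle T,\rho\rangle=-\delta'$. Therefore
\begin{equation}\label{solE1}
\cL V=0\quad\Longleftrightarrow\quad P_1=\lambda\rho,\quad T=\{\rho,S\}-\rho_p .
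\end{equation}
At $s=1$ we have $\{\rho,S\}=2(\rho_yS-\rho S_y)$, so \eqref{solE1} is (E1).

It remains to check the second condition. For $P_1=\lambda\rho$,
\begin{multline*}
\cF(P)=\lambda\big(\{\rho,S\}-\rho_p-T\big)\\
+x\big(2\{P_2,S\}-2\partial_pP_2-2\mu S_0y-4\lambda^2\delta s\big)-2\lambda\langle T,\rho\rangle x^2 .
\end{multline*}
The first term vanishes by \eqref{solE1}, so there is no further condition. The other terms and \eqref{VV} give \eqref{strE1}.
\end{proof}

\textbf{Remark}. Suppose that $\rho_2\ne0$ ($\rho_2>0$ in the neutral case). By \eqref{ga} we can arrange $\rho=y^2+\delta$. Then $\mu=4S_1$ and
\begin{multline}\label{generic}
U=\frac{c}{\delta^2}(y^2+\delta-2\delta x^2)^{3/2}+S_2\big(\tfrac13y^3-2\delta x^2y\big)+S_1(y^2-2\delta x^2)\\
+S_0\,y(1+2x^2)-\tfrac12\delta'x^2+\lambda x(y^2+\delta).
\end{multline}
Consider an isometry between two such metrics whose SD type is neither [D] nor [O]. It preserves the SD congruence and the conic, and it preserves $K$ up to a constant factor. By \eqref{gauge} it has the form $\tilde q=bq+q_0$, $\tilde p=\pm p+p_0$, $\tilde x=\pm x$, $\tilde y=y/b$, with constants $b,q_0,p_0$. So none of the four functions $\delta,S_0,S_1,S_2$ can be removed.

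\subsection{Killing vector $\partial_q$: two pencils}

\begin{theorem}\label{thE2}
In case {\rm(a)} with $H$ of rank 2, the solutions of \eqref{HH} are, up to a change of coordinates, exactly {\rm(E2)} and {\rm(E3)}. For them $\varkappa=0$ and
\begin{align*}
\mathrm{(E2)}:&\quad\nu=-2\alpha',\quad \gamma=4\eps(\alpha^2+12c\beta);&
\mathrm{(E3)}:&\quad\nu=0,\quad\gamma=4\eps\alpha^2-2\alpha'.
\end{align*}
\end{theorem}

\begin{proof}
Here $H(L)=a\big(L_x^2-\eps(bL_y+eL_s)^2\big)$, where $b(p)$ and $e(p)$ are not both zero. We move the vertices by \eqref{ga}. If $e\ne0$ we obtain $(b,e)=(0,1)$, and if $e=0$ we obtain $(b,e)=(1,0)$. In both cases $H$ becomes constant, and so does the factor $f$ of Lemma \ref{key}.

\emph{Case $(b,e)=(0,1)$.} Now $V=cN^2/y$ with $N=x^2-\eps s^2$, and $\{V_x,V_y\}=0$. By \eqref{L} and \eqref{P}, the negative powers of $y$ in $\cF(U)$ have the coefficients
\begin{align*}
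y^{-3}:&\quad-4cN^2(a_7x+a_8s),\\
y^{-2}:&\quad2cN\big(4(\eps a_4-a_6)xs-3a_5N\big),\\
y^{-1}:&\quad4c\big((2\eps a_3-\mu)\,x(3s^2-\eps x^2)+(2\eps a_2-\lambda)\,s(3x^2-\eps s^2)\big).
\end{align*}
They vanish exactly when $U$ is (E2), with $\alpha=a_4$ and $\beta=a_1$. For such $U$ one finds $\cF(U)=-2\alpha'xy+4\eps(\alpha^2+12c\beta)xs$.

\emph{Case $(b,e)=(1,0)$.} Now $V=cN^2/s$ with $N=x^2-\eps y^2$. A translation of $y$ by a function of $p$ changes neither the vertices nor the function $\cA=-xU_{yy}+\mu x^3+\lambda$. The $y$-dependent part of $U_{yy}$ is $12cy^2+6a_1y$, so we may assume $a_1=0$. We have $\{V_x,V_y\}=-16\eps c^2xN^2/s^3$. The negative powers of $s$ in $\cF(U)$ have the coefficients
\begin{align*}
s^{-3}:&\quad-2c(\mu+8\eps c)\,xN^2,\\
s^{-2}:&\quad8cN\big(a_2(x^2+\eps y^2)+\eps a_4xy\big),\\
s^{-1}:&\quad-8c\big((\eps a_3+a_7)\,x(3y^2-\eps x^2)+2a_5y^3\big).
\end{align*}
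Hence $\mu=-8\eps c$, $a_2=a_4=a_5=0$ and $a_3=-\eps a_7$. The coefficient of $y^2$ in $\cF(U)$ is then $12c(\eps\lambda-2a_8)$, so $a_8=\eps\lambda/2$. This is (E3), with $\alpha=a_7$ and $\beta=a_6$. For such $U$ one finds $\cF(U)=(4\eps\alpha^2-2\alpha')xs$.
\end{proof}

\subsection{Killing vector $\partial_p$}

\begin{theorem}\label{thE4}
In case {\rm(b)} the solutions of \eqref{HH} are, up to a change of coordinates, exactly {\rm(E4)} and {\rm(E5)}. For them $\gamma_p=0$ and
\begin{align*}
\mathrm{(E4)}:&\quad\nu=2\alpha',\quad \varkappa=\beta';&
\mathrm{(E5)}:&\quad\nu=2\alpha'+\lambda kk',\quad\varkappa=-\tfrac12k''.
\end{align*}
\end{theorem}

\begin{proof}
Here $\det H=-a^2H^{ss}$.

\emph{Rank 3.} At $s=1$ we have $J=-a^2\big(1+2x(fy+gx+\sigma)\big)$, where $f\ne0$, $g$, $\sigma$ depend on $q$. By \eqref{gb} we obtain $J=-a^2N$ with $N=s^2+2xy$. Then $(\det H)^2=\det\operatorname{adj}H$ is constant. So $V=cN^{3/2}$, and $\{V_x,V_y\}=9c^2xs$. As before, $\cL V$ must vanish. Up to the factor $3cN^{-1/2}$ it equals
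\begin{multline*}
(3xy+s^2)P_{ys}+xsP_{xy}-ysP_{yy}-x^2P_{xs}-2\mu x(xy+s^2)-\lambda y^2s\\
=6a_3xy^2+2(a_5-\mu)x(xy+s^2)+2a_6s(3xy+s^2)\\
+2(a_4-a_8)x^2s-(6a_1+\lambda)y^2s-2a_7x^3 .
\end{multline*}
This vanishes exactly when $U$ is (E4), with $\alpha=a_2$ and $\beta=a_4$. For such $U$,
\[
\cF(U)=x\big(\beta'x+2\alpha'y+(\mu'+\mu^2-4\alpha\beta+9c^2)s\big).
\]

\emph{Rank 2.} Now $H(L)=2aL_y(L_x+eL_y-kL_s)$, where $e$ and $k$ depend on $q$. By \eqref{gb} we may take $e=0$. Put $s=1$ and $h=1+kx$. Then $J=-a^2h^2$, and \eqref{rk2} gives $V=cx^2y^2/h$ with $c$ constant. Write
\[
U=a_1y^3+uy^2+(a_4x^2+a_5x+a_6)y+a_7x^2+a_8x,\qquad u=\frac{cx^2}{h}+a_2x+a_3,
\]
and expand $\cF(U)$ in powers of $y$.

The coefficient of $y^3$ is $12ca_1x/h^3$, so $a_1=0$. The coefficient of $y^2$, multiplied by $h^3$, is
\[
4ca_3x(h^2+h+1)-2cx^3(2c+2ka_2+\mu)-2c\lambda+(4a_2a_3-\lambda\mu)h^3 .
\]
It must vanish. Setting $x=0$ gives $4a_2a_3-\lambda\mu=2c\lambda$. Since $h^3-1=kx(h^2+h+1)$, we then obtain
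\[
a_3=-\tfrac12\lambda k,\qquad \mu=-2(c+ka_2).
\]
These two relations imply the one at $x=0$.

The coefficient of $y$ is
\[
4a_6u_x-(2a_4+k')\Big(\frac{2cx^3}{h^2}+\lambda\Big)+(4a_3a_4+2a_2'-2\mu a_6)x .
\]
It must equal $\nu x$. Its Taylor coefficients at $x^2$, $x^3$ and $x^0$ give in turn $ka_6=0$, $a_4=-k'/2$ and $a_2a_6=0$. These conditions are also sufficient.

The coefficient of $y^0$ is $-4cx^2(a_7x+a_8)/h$ plus a quadratic polynomial in $x$. Hence $a_7=ka_8$. Its value at $x=0$ is then $a_6'+2a_5a_6$, which must vanish.

If $a_6\ne0$, then $k=a_2=0$. In this case $\cA=\lambda-4cx^3$, $\cQ=-a_6$ and $\cB=2a_5y+2a_8$, and the substitution $\tilde y=y+2a_6p$ removes $a_6$. So we may take $a_6=0$. Put $\alpha=a_2$, $y=hY$ and $\vartheta=dp-kY\,dq$. The metric becomes
\begin{equation}\label{calabi}
\begin{gathered}
\tfrac12x^2ds^2=h\,dq\,\big[dY+\big((2\alpha-\lambda k^2)Y^2+2a_5Y+2a_8\big)dq\big]-\vartheta\,(dx-x^2dk)+\cA\,\vartheta^2,\\
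\cA=h(\lambda-2\alpha x^2)-2cx^3(1+h)/h .
\end{gathered}
\end{equation}
The square bracket defines a Riccati equation for $Y(q)$. Subtract one of its solutions from $Y$, and shift $p$ by a function of $q$ so that $\vartheta$ keeps its form. This makes $a_8=0$. A change $\tilde q(q)$, $\tilde Y=Y/\tilde q'$ then makes $a_5=0$. The result is (E5). The coefficients of $y$ and $y^0$ in $\cF(U)$ are now $(2\alpha'+\lambda kk')x$ and $-\frac12k''x^2$.
\end{proof}

\section{Spaces of the types $\dg^{n}\otimes\Dee$}\label{nonexp}

\begin{theorem}\label{thW}
In case {\rm(c)} the Einstein metrics are, up to a change of coordinates, exactly {\rm(W1)} and {\rm(W2)}.
\end{theorem}

\begin{proof}
Here $\det H=-a^2H^{xx}$. Affine terms of $U$ can be omitted, so we write
\[
P=a_1y^3+a_2xy^2+a_3y^2+a_4x^2y+a_5xy+a_7x^2+\beta x^3 .
\]

\emph{Rank 3.} We have $J=-a^2\big(x^2+2(fy+gx+\sigma)\big)$ with $f\ne0$. By \eqref{gb} we obtain $V=cN^{3/2}$ with $N=x^2+2y$ and $c$ constant. Then $V_{xx}V_{yy}-V_{xy}^2=9c^2$. The irrational part of \eqref{HH0} is $3cN^{-1/2}$ times
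\begin{multline*}
2(x^2+y)P_{yy}+P_{xx}-2xP_{xy}+2\lambda y(x^2+y)+Fx^3-Gx^2+2Gy\\
=(12a_1+2\lambda)y(x^2+y)+(4a_2+F)x^3+(4a_3-4a_4-G)x^2\\
+(4a_3+2a_4+2G)y+(6\beta-2a_5)x+2a_7 .
\end{multline*}
This vanishes exactly when $U$ is (W1). For such $U$ the quadratic terms of $\cF_0(U)$ cancel, and $\cF_0(U)$ is $3\beta'x-\frac12G'y$ plus a function of $q$.

\emph{Rank 2.} One vertex is $(0:1:0)$. The other is finite, and we translate it to the origin. Then $H(L)=2aL_yL_s$ and $V=cy^2/x$. The terms of $\cF_0(U)$ containing $c$ add up to
\[
\frac{2c}{x^3}\Big(\cE(\cE-1)P+\tfrac32Fxy^2+3Gx^2y\Big).
\]
This is a polynomial exactly when $P=-\frac14Fxy^2-\frac12Gx^2y+\beta x^3$, and then $\cF_0(U)=12c\beta$. With $y=xY$ and $\vartheta=dp-Y\,dq$, the metric is
\[
\tfrac12ds^2=x\,dq\,\big[dY-\big(\tfrac12FY^2-GY+6\beta\big)dq\big]-\vartheta\,dx+\Big(2\lambda x^2+\tfrac12Fx-\frac{2c}{x}\Big)\vartheta^2 .
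\]
The transformations used after \eqref{calabi} make $\beta=G=0$. This gives (W2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The list is complete by Lemma \ref{cases} and Theorems \ref{thE1}, \ref{thE2}, \ref{thE4} and \ref{thW}. The same theorems show that each metric in the list is Einstein. Its SD Weyl spinor is degenerate because $C^{(5)}=C^{(4)}=0$. Each $U$ satisfies \eqref{d4} with the matrix $H$ used in its derivation. By \eqref{CU}, the ASD Weyl spinor is therefore of type [D], with eigenvalue proportional to $\phi^3J^{-3/2}$. This is not constant in any of the seven families, so the type is $\Dee$.
\end{proof}

\section{Petrov--Penrose types and optical properties}\label{types}

This section concerns the expanding families. The types occurring in the nonexpanding case are discussed in \cite{W}.

\subsection{The SD Weyl spinor}

The type is conformally invariant, so we may use \eqref{Cw}. Put $M=x\mu_q+y\mu_p$. For the metric \eqref{me} one finds
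\begin{align*}
D^1&=-2U_{yy}+4\mu x^2,& R^1&=-x\,\partial_y\cF-U_{py}+x^2M,\\
D^2&=2U_{xy}+4\mu xy,& R^2&=x\,\partial_x\cF-\cF+U_{px}+xyM .
\end{align*}
On a solution of \eqref{HH}, the pair $(R^1,R^2)$ is the sum of $x^2(-\nu,\varkappa)$, $(-U_{py},U_{px})$ and $xM\,(x,y)$. These three terms contribute to $\frac12C^{(1)}$, respectively,
\begin{align*}
&x^2(\nu_q-\varkappa_p)+2x(\nu U_y-\lambda\varkappa)+2\mu x^3(\varkappa x+\nu y),\\
&x(\varkappa_px+\nu_py+\gamma_p)+\mu_p(xU_{ss}+\lambda y^2)+6\mu xU_p,\\
&-x(xM_q+yM_p)-2x\mu_q(xU_y+\lambda y)+\mu_p\big(2x^2U_x-x\,\cE(\cE-1)U-\lambda y^2\big).
\end{align*}
The second line uses the $p$-derivative of \eqref{HH}. Hence
\[
C^{(3)}=-4\mu x,\qquad C^{(2)}=2x(\nu-2M),\qquad C^{(1)}=2x\Gamma,
\]
where
\begin{multline*}
\Gamma=\gamma_p-2\lambda\varkappa+x\nu_q+y\nu_p+2\mu x^2(\varkappa x+\nu y)+2\nu U_y+6\mu U_p\\
+\mu_p(6U-2xU_x-4yU_y)-2\mu_q(xU_y+\lambda y)-xM_q-yM_p .
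\end{multline*}
The SD eigenvalue of the Einstein metric is a constant multiple of $\mu x^3$.

We apply the criteria of \cite[Section 2.2]{I}. If $\mu\ne0$, the SD type is [D] when
\begin{equation}\label{Dcond}
(\nu-2M)^2+3\mu\Gamma=0,
\end{equation}
and [II] otherwise. If $\mu=0$ and $\nu\ne0$, it is [III]. If $\mu=\nu=0$, it is [N] when $\gamma_p\ne2\lambda\varkappa$, and [O] otherwise. The theorems of Section \ref{exp} thus give the type of every metric (E1)--(E5).

All the types occur for every $\Lambda$. For example, (E2) with $\mu=0$ is of type [III] if $\alpha'\ne0$, and of type [N] if $\alpha'=0\ne\beta'$.

\subsection{Spaces of the type $\Dee\otimes\Dee$}

\begin{proof}[Proof of Theorem \ref{DD}]
If all the arbitrary functions are constant, then $\nu=\varkappa=\gamma_p=0$ in each family. So $M=\Gamma=0$, and for $\mu\ne0$ the SD type is $\Dee$.

Conversely, let the space be of type $\Dee\otimes\Dee$. Either SD congruence brings the metric to one of the forms (E1)--(E5), with $\mu\ne0$ and \eqref{Dcond}. We go through the families.

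(E1). The function $\mu x^3$ is a scalar, so by \eqref{ga} we may make $\mu$ constant. The irrational part of \eqref{Dcond} is then $3\mu V_p+\nu V_y=0$. After a translation of $y$ by a function of $p$ we have $V_p=0$. In the new coordinates the same equation gives $\nu=0$. The conic $V=0$ determines $\rho$, so $\rho$ has constant coefficients. Now $\Gamma=0$ shows that $U_p$ is a combination of $1$ and $x^3$. Hence $S$ has constant coefficients too.

(E2). The coefficient of $y^{-2}$ in \eqref{Dcond} gives $\nu=0$. The coefficient of $y^{-1}$ then gives $\mu'=0$. Thus $6\mu U_p=-\gamma'$, and $\alpha$, $\beta$ are constant.

(E3). Here $\mu$ is constant and $\nu=\varkappa=0$. Again $6\mu U_p=-\gamma'$, and $\alpha$, $\beta$ are constant.

(E4). The irrational part of \eqref{Dcond} is $(\nu-\mu'x)V_y=0$, so $\alpha$ and $\mu$ are constant. Then $\Gamma=2\beta'(\mu x^3-\lambda)$, so $\beta$ is constant.

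(E5). Let $u$ be the coefficient of $y^2$ in $U$, as before. The coefficient of $y$ in \eqref{Dcond} gives
\[
\mu\nu x^2+2(\nu-\mu'x)u-\lambda\mu'=0 .
\]
Hence $x^2(\nu-\mu'x)/(1+kx)$ is a polynomial of degree at most 2, that is, $\mu'=-k\nu$. The equation then reduces to
\[
\nu\,(2\alpha-\lambda k^2)=0 .
\]
If $k$ is constant, then $\nu=2\alpha'$, and it follows that $\alpha$ is constant.

Suppose that $k'\ne0$. We claim that $\lambda=\alpha=0$. If $\nu=0$, then also $\mu'=0$. So both $\alpha+\frac14\lambda k^2$ and $k\alpha$ are constant, which forces $\lambda=\alpha=0$. If $2\alpha=\lambda k^2$, then $\nu=3\lambda kk'$ and $\mu=-2c-\lambda k^3$. The coefficients of $x^0$ and $x^1$ in \eqref{Dcond} at $y=0$ give
\[
\nu^2+3\lambda\mu k''=0,\qquad 4k\nu^2+3\mu\nu'=0 .
\]
Eliminating $k''$ yields $18c\lambda k'^2=0$. This proves the claim.

We have shown that the functions can be taken constant, except when the metric appears as (E5) with $\lambda=\alpha=0$ and $k'\ne0$. This can happen for at most one of the two SD congruences. Indeed, in this case the inverse cube roots of the SD and ASD eigenvalues are constant multiples of $1/x$ and $1/x+k$. The form $dq$ is null and orthogonal to $dx$, while $dx$ is not null because $\cA\ne0$. So, up to a factor, $k$ is the only combination of these two scalars with constant coefficients whose gradient is null. The nonzero null form $dk$ annihilates exactly one SD null plane, namely the tangent plane of the congruence in use. The other SD congruence therefore gives a form with constant functions.
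\end{proof}

\textbf{Remark}. Every space of type $\Dee\otimes\Dee$ thus has two commuting Killing vectors, $\partial_q$ and $\partial_p$. The generic metric is \eqref{generic} with constants $\delta,S_0,S_1,S_2,c,\Lambda$, one of which is removed by scaling $q$. The resulting five parameters agree in number with those of the uncharged Pleba\'nski--Demia\'nski metrics.

\subsection{Intersections of SD and ASD null strings}

The Appendix of \cite{I} lists nine subtypes of the type $[\,\cdot\,]^{e}\otimes[\,\cdot\,]^{ee}$, according to the expansion and twist of the two intersections. It also asks whether some subtypes fail to exist. For Einstein spaces of this type the answer is as follows.

\begin{corollary}\label{opt}
In Einstein spaces of type $\dg^e\otimes\Dee$ with $C_{ABCD}\ne0$, exactly four subtypes occur: $[++,++]$, $[+-,+-]$, $[--,++]$ and $[--,+-]$.
\end{corollary}

\begin{proof}
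The intersections are the two families of lines $H(L)=0$. Vanishing of the twist is conformally invariant. By \cite[Section 2.6]{I} it occurs exactly when the lines of the family are parallel.

Let $v$ be tangent to the lines and constant along each of them. Then $x^2v$ is affinely parametrized for $ds^2$, and its expansion is
\[
\theta=\tfrac12x^4\big(\partial_x(x^{-2}v^1)+\partial_y(x^{-2}v^2)\big).
\]
For $v=\partial_y$ it vanishes, which gives $[--]$. For $v=\partial_x-z\partial_y$ it equals $-\frac12x(xz_y+2)$. If the lines are parallel, this gives $[+-]$. Otherwise $z_y=1/(x_0-x)$ with $x_0$ constant along each line, and we obtain $[++]$. Table \ref{sum} now follows from the positions of the conic and of the vertices found in Section \ref{exp}.
\end{proof}

\section{Concluding remarks}

Theorem \ref{main} and the para-K\"ahler metrics of \cite{I,II} together give all Einstein spaces of type $\dg\otimes[\mathrm D]$ in the complex case, and of type $\dg\otimes[\mathrm D_r]$ in the neutral case. The seven families are collected in Table \ref{sum}. An asterisk marks the classes which were solved before, in other coordinates, in \cite{W,NT}.

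\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}\hline
Family & SD congruence & $K$ & Conic or vertices & Subtype\\ \hline\hline
(E1) & expanding & $\partial_q$ & $\rho=2\delta x^2$ & $[++,++]$\\ \hline
(E2) & expanding & $\partial_q$ & $(\pm\sqrt\eps:0:1)$ & $[++,++]$\\ \hline
(E3)$^*$ & expanding & $\partial_q$ & $(\pm\sqrt\eps:1:0)$ & $[+-,+-]$\\ \hline
(E4) & expanding & $\partial_p$ & $1+2xy=0$ & $[++,++]$\\ \hline
(E5), $k\ne0$ & expanding & $\partial_p$ & $(0:1:0)$, $(1:0:-k)$ & $[--,++]$\\ \hline
(E5)$^*$, $k=0$ & expanding & $\partial_p$ & $(0:1:0)$, $(1:0:0)$ & $[--,+-]$\\ \hline
(W1)$^*$ & nonexpanding & $\partial_p$ & $x^2+2y=0$ & $[++,++]$\\ \hline
(W2)$^*$ & nonexpanding & $\partial_p$ & $(0:1:0)$, $(0:0:1)$ & $[--,++]$\\ \hline
\end{tabular}
\caption{Einstein spaces of the types $\dg\otimes\Dee$.}\label{sum}
\end{table}

In every family the metric is an affine function of $c$, and the value $c=0$ gives an Einstein metric with vanishing ASD Weyl spinor. So each space of type $\dg\otimes\Dee$ lies locally on a straight line of Einstein metrics through a self-dual one.

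The method needs the third congruence of null strings. It says nothing about the algebraically general types $[\mathrm I]\otimes[\mathrm D]$.

\begin{thebibliography}{99}
\small
\bibitem{AAS} T. Adamo, B. Araneda, S. Seet, \textsl{The dual twistor theory of self-dual black holes}, arXiv:2601.05037.
\bibitem{ACG} V. Apostolov, D.M.J. Calderbank, P. Gauduchon, \textsl{Ambitoric geometry I: Einstein metrics and extremal ambik\"ahler structures}, arXiv:1302.6975.
\bibitem{BMN} G. Bor, O. Makhmali, P. Nurowski, \textsl{Para-K\"ahler-Einstein 4-manifolds and non-integrable twistor distributions}, arXiv:2009.05975.
\bibitem{Hom} A. Chudecki, \textsl{Homothetic Killing vectors in expanding $\mathcal{HH}$-spaces with $\Lambda$}, Int. J. Geom. Methods Mod. Phys. \textbf{10} (2013) 1250077.
\bibitem{Ex} A. Chudecki, \textsl{On some examples of para-Hermite and para-K\"ahler Einstein spaces with $\Lambda\ne0$}, arXiv:1602.02913.
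\bibitem{I} A. Chudecki, \textsl{Hyperheavenly spaces and their application in Walker and para-K\"ahler geometries: part I}, arXiv:2107.09093.
\bibitem{II} A. Chudecki, \textsl{Hyperheavenly spaces and their application in Walker and para-K\"ahler geometries: part II}, arXiv:2211.03207.
\bibitem{W} A. Chudecki, \textsl{On Walker and para-Hermite Einstein spaces}, arXiv:2504.15221.
\bibitem{NT} A. Chudecki, \textsl{On a certain class of para-Hermite Einstein spaces}, arXiv:2505.16945.
\bibitem{DKM} R. Debever, N. Kamran, R.G. McLenaghan, J. Math. Phys. \textbf{25} (1984) 1955.
\bibitem{FP1} J.D. Finley III, J.F. Pleba\'nski, \textsl{The intrinsic spinorial structure of hyperheavens}, J. Math. Phys. \textbf{17} (1976) 2207.
\bibitem{FP2} J.D. Finley III, J.F. Pleba\'nski, \textsl{All algebraically degenerate $\mathcal H$ spaces, via $\mathcal{HH}$ spaces}, J. Math. Phys. \textbf{22} (1981) 667.
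\bibitem{GP} A. Garc\'ia, J.F. Pleba\'nski, \textsl{Seven parametric type-D solutions of Einstein--Maxwell equations in the basic left-degenerate representation}, Nuovo Cimento B \textbf{40} (1977) 224.
\bibitem{GPR} A. Garc\'ia, J.F. Pleba\'nski, I. Robinson, \textsl{Null strings and complex Einstein--Maxwell fields with cosmological constant}, Gen. Rel. Grav. \textbf{8} (1977) 841.
\bibitem{HS} L.P. Hughston, P. Sommers, \textsl{The symmetries of Kerr black holes}, Commun. Math. Phys. \textbf{33} (1973) 129.
\bibitem{Kin} W. Kinnersley, \textsl{Type D vacuum metrics}, J. Math. Phys. \textbf{10} (1969) 1195.
\bibitem{LM} P.R. Law, Y. Matsushita, \textsl{Algebraically special, real alpha-geometries}, arXiv:0808.2082.
\bibitem{PR2} R. Penrose, W. Rindler, \textsl{Spinors and Space-Time}, vol. 2, Cambridge University Press, 1986.
\bibitem{PD} J.F. Pleba\'nski, M. Demia\'nski, \textsl{Rotating, charged, and uniformly accelerating mass in general relativity}, Ann. Phys. \textbf{98} (1976) 98.
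\bibitem{PH} J.F. Pleba\'nski, S. Hacyan, \textsl{Null geodesic surfaces and Goldberg--Sachs theorem in complex Riemannian spaces}, J. Math. Phys. \textbf{16} (1975) 2403.
\bibitem{PRo} J.F. Pleba\'nski, I. Robinson, \textsl{Left-degenerate vacuum metrics}, Phys. Rev. Lett. \textbf{37} (1976) 493.
\bibitem{PT} J.F. Pleba\'nski, G.F. Torres del Castillo, \textsl{$\mathcal{HH}$ spaces with an algebraically degenerate right side}, J. Math. Phys. \textbf{23} (1982) 1349.
\bibitem{PFC} M. Przanowski, S. Forma\'nski, A. Chudecki, \textsl{Notes on para-Hermite-Einstein spacetimes}, Int. J. Geom. Methods Mod. Phys. \textbf{9} (2012) 1250008.
\bibitem{WP} M. Walker, R. Penrose, \textsl{On quadratic first integrals of the geodesic equations for type $\{22\}$ spacetimes}, Commun. Math. Phys. \textbf{18} (1970) 265.
\end{thebibliography}

\end{document}
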